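\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{abs}{\par\noindent\textbf{Abstract.}\enspace\normalfont\ignorespaces}{\par}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\kk}{\widehat{k}}

\begin{document}

\title{A Carleson Condition for Contractions and the Minimal Number of Generators of Operator Orbit Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abs}
A diagonal operator has a frame consisting of one orbit exactly when its eigenvalues satisfy Carleson's condition. We find the corresponding condition for operators that need not be normal, and for any finite number of orbits. Every operator with a frame of orbits is similar to a contraction \(T\) such that \(T^{*n}\to0\) strongly. For such \(T\), put \(b_z(T)=(T-z)(I-\bar zT)^{-1}\), and let \(s_1\le s_2\le\cdots\) denote singular values counted from below. We prove that \(T\) has a frame of \(m\) orbits if and only if
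\[
\inf_{z\in\D}\ \prod_{j>m}s_j\bigl(b_z(T)^*\bigr)>0 .
\]
Thus finitely many orbits suffice precisely when the traces of \(I-b_z(T)b_z(T)^*\) are uniformly bounded, and their minimal number is then a local multiplicity of \(T\).

We characterize all finite generating tuples by three resolvent tests, and show that a generic Bessel tuple generates a frame once its length exceeds the minimum. We also obtain a criterion for similarity to a contraction of prescribed finite defect, a dimension-free bound for the conditioning of orbit frames of matrices, and a description of the strongly stable contraction semigroups that are exactly observable with \(m\) outputs.
\end{abs}

\section{Introduction}

Write \(b_z(\lambda)=(\lambda-z)/(1-\bar z\lambda)\) and \(\rho(z,w)=|b_z(w)|\) for points of the unit disk \(\D\). By Carleson's theorem \cite{Carleson}, a sequence \(\{\lambda_j\}\subset\D\) is interpolating for \(H^\infty\) exactly when
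\begin{equation}\label{eq:carleson}
\inf_j\prod_{i\ne j}\rho(\lambda_i,\lambda_j)>0 .
\end{equation}
Such sequences will be called Carleson sequences. Condition \eqref{eq:carleson} splits into a global requirement, that \(\sum_j(1-|\lambda_j|^2)\delta_{\lambda_j}\) be a Carleson measure, and a local one, that the points be separated in the metric \(\rho\); see \cite{Garnett}.

The same condition is central in dynamical sampling \cite{ACMT,Survey}. Let \(T\) be a bounded operator on a nonzero separable complex Hilbert space \(H\). A finite or countable family \(F=(f_i)\subset H\) \emph{generates a frame} with bounds \(0<a\le b<\infty\) if
\[
a\|x\|^2\le\sum_{n\ge0}\sum_i|\langle x,T^nf_i\rangle|^2\le b\|x\|^2,\qquad x\in H .
\]
If only the upper estimate is required, we call \(F\) a \emph{Bessel family} for \(T\). Following \cite{Wu}, we let \(\mathcal G_m(T)\) be the set of \(m\)-tuples that generate a frame, and put
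\[
\mathfrak s(T):=\inf\{m\ge1:\mathcal G_m(T)\ne\varnothing\}.
\]
This is the least number of sensors from whose readings at all times the initial state of the evolution \(x\mapsto T^*x\) can be stably recovered.

For normal operators this number is understood. A diagonal operator satisfies \(\mathfrak s(T)=1\) exactly when its eigenvalues form a Carleson sequence \cite{ACMT,ACCMP}, and \(m\) orbits lead to unions of \(m\) Carleson sequences \cite{CMPP}. Wu \cite{Wu} classified the maps of the disk that preserve the sets \(\mathcal G_m\) of all diagonal operators, and deduced that they preserve \(\mathfrak s\). That paper separates the global and local parts of \eqref{eq:carleson} throughout, and it compares finite with countable generating families. It is the starting point of the present work, in which we ask what becomes of these two parts, and of the number \(\mathfrak s(T)\), when \(T\) is not normal.

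Call a contraction \(T\) \emph{pure} if \(T^{*n}\to0\) strongly. An operator has a frame of countably many orbits if and only if it is similar to a pure contraction \cite{CMPP,ACNP}. It has a frame of \(m\) orbits if and only if it is similar to the compression of the shift of multiplicity \(m\) to a model space \cite{CHP,CMS}. The least number of generators of a \emph{Parseval} frame of a pure contraction is the rank of \(I-TT^*\) \cite{ACNP}. Hence \(\mathfrak s(T)\) is the minimum of this rank over all contractions similar to \(T\). These descriptions do not say how to find the minimum, or whether it is finite. For example, a diagonal operator with infinitely many eigenvalues satisfying \eqref{eq:carleson} has \(\rank(I-TT^*)=\infty\) and \(\mathfrak s(T)=1\). Recent papers treat sums of Jordan blocks \cite{KM,GGP} and multiplication operators \cite{AC}. We know of no earlier general criterion for \(\mathfrak s(T)<\infty\), and of no formula for its value.

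We provide both. For a contraction \(X\), let \(s_1(X)\le s_2(X)\le\cdots\) be its singular values counted from below, as in Definition~\ref{def:constants}. Our main result, Theorem~\ref{thm:main}, states that for every pure contraction \(T\) and every \(m\ge1\),
\[
\mathcal G_m(T)\ne\varnothing
\quad\Longleftrightarrow\quad
\delta_m(T):=\inf_{z\in\D}\prod_{j>m}s_j\bigl(b_z(T)^*\bigr)>0 .
\]
If \(T\) is diagonal with \(|\lambda_j|\to1\), the factors are the distances \(\rho(z,\lambda_j)\) in increasing order. For \(m=1\) and \(z=\lambda_j\) the product is the one in \eqref{eq:carleson}.

The new condition also has a global and a local part. The global part is the uniform trace bound
\[
\tau(T):=\sup_{z\in\D}\tr\bigl(I-b_z(T)b_z(T)^*\bigr)<\infty .
\]
The local part says that the operators \(b_z(T)^*\) are uniformly bounded below on subspaces of codimension at most \(m\). We denote the least such \(m\) by \(\ell(T)\). In this form the result applies to every bounded operator. By Theorem~\ref{thm:arbitrary}, if a countable family \((f_i)\) generates a frame, then finitely many vectors can do so if and only if
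\[
\sup_{z\in\D}\,(1-|z|^2)\sum_i\|(I-\bar zT)^{-1}f_i\|^2<\infty ,
\]
and in that case \(\mathfrak s(T)=\ell(T)\). This extends to infinite dimensions the familiar fact that the number of inputs needed to control a matrix is its largest geometric multiplicity.

We then describe the generators themselves. Theorem~\ref{thm:tests} characterizes \(\mathcal G_m(T)\) for every pure contraction, extending the description for normal operators in \cite{CMPP}. Theorem~\ref{thm:generic} shows that \(\mathcal G_m(T)\) is open and dense among the Bessel tuples whenever \(m>\mathfrak s(T)\).

The trace bound has appeared before in model theory, as a substitute for finite defect. Benamara and Nikolski \cite{BN} gave a resolvent test for similarity of a contraction of finite defect to a normal operator. The test fails for defect of trace class \cite{KT}, but Kupin \cite{Kupin} proved it under a uniform trace bound. Treil \cite{Treil} proved an operator corona theorem under a similar bound, and Kwon and Treil \cite{KwonTreil} used a related curvature condition to characterize similarity to a backward shift. Corollary~\ref{cor:similarity} explains the role of the bound for pure contractions: it holds exactly when the operator is similar to a contraction of finite defect. The case \(m=1\) characterizes similarity to the shift or to a Jordan block; for earlier results on the latter question see \cite{Clouatre}. In control theory, necessary conditions for exact controllability with finitely many inputs are given in \cite{RW}, and diagonal systems are treated in \cite{JZ}. Corollary~\ref{cor:semigroup} gives a necessary and sufficient condition for all strongly stable contraction semigroups.

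The main difficulty is to pass from infinitely many generators to finitely many. The trace bound places the characteristic function of \(T\), up to a constant, in a BMO space with Hilbert--Schmidt values. The function is therefore almost constant on regions separated by a set of Carleson type. We construct one finite group of generators on that set by interpolation, and use it to correct a second, piecewise constant, group on the regions. The stopping time argument comes from the approximation theorem of Varopoulos and Garnett \cite[Chapter~VIII]{Garnett}, and the correction uses interpolating functions to solve a \(\bar\partial\) equation in the manner of Jones \cite{Jones}. To reach the exact number \(\ell(T)\), we follow the stratification method of Forster and Swan \cite{Swan}. Its obstructions vanish by theorems of Su\'arez and Novodvorskii--Taylor, a combination used for \(H^\infty\) by Brudnyi and Sasane \cite{BS}.

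Section~\ref{sec:model} introduces the model and proves necessity. Section~\ref{sec:finite} constructs finitely many generators, and Section~\ref{sec:reduction} reduces their number. The main theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:applications} contains applications. The stopping time construction is given in Appendix~\ref{app:stopping}.

\section{Orbit Frames and the Carleson Constants of a Contraction}\label{sec:model}

In this section we express \(\delta_m(T)\) through the functional model, and show that its positivity is necessary for a frame of \(m\) orbits.

All Hilbert spaces are separable. We write \(H^2(E)\) for the Hardy space with values in \(E\), and \(H^\infty(E_1,E_2)\) for the bounded holomorphic functions with values in \(\mathcal B(E_1,E_2)\). Multiplication by \(V\) is denoted by \(M_V\), and the shift by \(M_\lambda\). Put
\[
\kk_z(\lambda):=\frac{\sqrt{1-|z|^2}}{1-\bar z\lambda},
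\]
and let \(\iota_z:E\to H^2(E)\) be the isometry \(\iota_ze=\kk_ze\). Then \(I-M_{b_z}M_{b_z}^*=\iota_z\iota_z^*\).

\begin{definition}\label{def:constants}
For a contraction \(X:H_1\to H_2\) and \(j\ge1\), let
\[
s_j(X):=\sup_{L}\ \inf\{\|Xx\|:x\in L,\ \|x\|=1\},
\]
where \(L\) runs over the closed subspaces of \(H_1\) of codimension less than \(j\). We put \(s_j(X)=1\) if \(j>\dim H_1\). For a contraction \(T\), the numbers \(\delta_m(T)\) and \(\tau(T)\) are defined as in the introduction.

For an operator \(T\) of spectral radius at most one, the \emph{local multiplicity} \(\ell(T)\) is the least \(m\ge1\) with the following property: there is \(c>0\) such that, for each \(z\in\D\), the inequality \(\|b_z(T)^*x\|\ge c\|x\|\) holds on some closed subspace of codimension at most \(m\). If there is no such \(m\), then \(\ell(T)=\infty\).
\end{definition}

By the min--max principle, \(1-s_j(X)^2\) is the \(j\)th approximation number of \(I-X^*X\). In particular,
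\[
\sum_j\bigl(1-s_j(X)^2\bigr)=\tr(I-X^*X)\in[0,\infty].
\]
Both \(\ell(T)\) and \(\mathfrak s(T)\) are invariant under similarity.

\begin{lem}\label{lem:split}
For a contraction \(T\), one has \(\delta_m(T)>0\) if and only if \(\tau(T)<\infty\) and \(\ell(T)\le m\). Moreover,
\[
\tau(T)\le m+2\log\frac1{\delta_m(T)},\qquad \ell(T)\le\max\{1,\tau(T)\}.
\]
\end{lem}

\begin{proof}
Put \(\sigma=\inf_zs_{m+1}(b_z(T)^*)\). Then \(\ell(T)\le m\) means that \(\sigma>0\), and clearly \(\sigma\ge\delta_m(T)\). Summing the inequalities \(1-s^2\le\log s^{-2}\le(1-s^2)/s^2\) over \(s=s_j(b_z(T)^*)\), \(j>m\), gives
\[
\tau(T)-m\le2\log\frac1{\delta_m(T)}\le\frac{\tau(T)}{\sigma^2}
\]
whenever \(\sigma>0\). This proves the equivalence and the first estimate. Finally, \((m+1)(1-\sigma^2)\le\tau(T)\), so \(\sigma>0\) as soon as \(m+1>\tau(T)\).
\end{proof}

A \emph{synthesis operator} for \(T\) is a bounded operator \(W:H^2(E)\to H\) with \(WM_\lambda=TW\). A Bessel family \(F\) defines one by \(W_F(\lambda^ne_i)=T^nf_i\), where \((e_i)\) is an orthonormal basis of \(E\), and every synthesis operator arises in this way. The family generates a frame with bounds \(a,b\) if and only if \(S_F:=W_FW_F^*\) satisfies \(aI\le S_F\le bI\). Thus frames correspond to surjective synthesis operators. If \(T\) has spectral radius at most one, then \(W_F(\kk_ze_i)=\kk_z(T)f_i\), and
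\begin{equation}\label{eq:stein}
S_F-b_z(T)S_Fb_z(T)^*=W_F\iota_z\iota_z^*W_F^*
=\sum_i\bigl\langle\,\cdot\,,\kk_z(T)f_i\bigr\rangle\,\kk_z(T)f_i .
\end{equation}

We recall the standard model; see \cite{SNF,CMPP}. A pure contraction has the coisometric synthesis operator
\[
W\Bigl(\sum_n\lambda^nu_n\Bigr)=\sum_nT^n(I-TT^*)^{1/2}u_n,
\qquad u_n\in E=\overline{\operatorname{ran}}\,(I-TT^*).
\]
Conversely, an operator with a coisometric synthesis operator is a pure contraction. If \(F\) generates a frame for an arbitrary \(T\), then
\begin{equation}\label{eq:TF}
T_F:=S_F^{-1/2}TS_F^{1/2}
\end{equation}
has the coisometric synthesis operator \(S_F^{-1/2}W_F\), and so is a pure contraction. By the Beurling--Lax--Halmos theorem, the kernel of a synthesis operator on \(H^2(E)\) equals \(\Theta H^2(E')\), where \(\Theta\in H^\infty(E',E)\) is inner and \(0\le\dim E'\le\dim E\).

\begin{lem}\label{lem:model}
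Let \(W\) be a coisometric synthesis operator for \(T\), with kernel \(\Theta H^2(E')\). Then \(s_j(b_z(T)^*)=s_j(\Theta(z)^*)\) for all \(j\) and \(z\). In particular,
\[
\tau(T)=\sup_{z\in\D}\tr\bigl(I-\Theta(z)\Theta(z)^*\bigr).
\]
\end{lem}

\begin{proof}
Put \(Y=W\iota_z\). By \eqref{eq:stein}, \(YY^*=I-b_z(T)b_z(T)^*\). Since \(W^*W=I-M_\Theta M_\Theta^*\) and \(M_\Theta^*(\kk_ze)=\kk_z\Theta(z)^*e\), we also have \(Y^*Y=I-\Theta(z)\Theta(z)^*\). These two operators have the same approximation numbers.
\end{proof}

\begin{lem}\label{lem:lifting}
Let \(W_k:H^2(E_k)\to H\), \(k=1,2\), be synthesis operators for \(T\), and suppose that \(W_2W_2^*\ge aI\) with \(a>0\). Then \(W_1=W_2M_U\) for some \(U\in H^\infty(E_1,E_2)\) with \(\|U\|_\infty\le a^{-1/2}\|W_1\|\).
\end{lem}

\begin{proof}
Let \(K=(\ker W_2)^\perp\) and \(Y=(W_2|_K)^{-1}W_1\). Then \(YM_\lambda=P_KM_\lambda Y\) and \(\|Y\|\le a^{-1/2}\|W_1\|\). The commutant lifting theorem \cite{SNF} gives \(Y=P_KM_U\) with \(\|U\|_\infty=\|Y\|\). Applying \(W_2\) proves the lemma.
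\end{proof}

The next proposition shows that one finite frame imposes a trace estimate on every Bessel family.

\begin{prop}\label{prop:necessity}
Suppose that \(G\in\mathcal G_m(T)\) has frame bounds \(a,b\). Then \(\ell(T)\le m\), and every Bessel family \(F\) satisfies
\begin{equation}\label{eq:necessity}
\sum_i\|\kk_z(T)f_i\|^2\le\frac{mb}{a}\|W_F\|^2,\qquad z\in\D .
\end{equation}
If \(T\) is a pure contraction, then \(\tau(T)\le mb/a\) and \(\delta_m(T)>0\).
\end{prop}

\begin{proof}
Let \(x\) be orthogonal to the \(m\) vectors \(\kk_z(T)g_i\). By \eqref{eq:stein},
\[
a\|x\|^2\le\langle S_Gx,x\rangle=\langle S_Gb_z(T)^*x,b_z(T)^*x\rangle\le b\|b_z(T)^*x\|^2 .
\]
Hence \(\ell(T)\le m\).

By Lemma~\ref{lem:lifting}, \(W_F=W_GM_U\) with \(\|U\|_\infty^2\le\|W_F\|^2/a\). The values of \(U\) have rank at most \(m\), so \(\sum_i\|U(\zeta)e_i\|^2\le m\|U\|_\infty^2\) almost everywhere on the circle. Therefore
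\[
\sum_i\|\kk_z(T)f_i\|^2=\sum_i\|W_G(\kk_zUe_i)\|^2
\le b\sum_i\|\kk_zUe_i\|_{H^2}^2\le bm\|U\|_\infty^2,
\]
which proves \eqref{eq:necessity}. If \(T\) is a pure contraction, choose \(F\) with \(S_F=I\). By \eqref{eq:stein}, the left side of \eqref{eq:necessity} is then \(\tr(I-b_z(T)b_z(T)^*)\). Lemma~\ref{lem:split} completes the proof.
\end{proof}

\section{From a Uniform Trace Bound to Finitely Many Generators}\label{sec:finite}

We now prove that a function satisfying the trace bound becomes right invertible after finitely many bounded holomorphic columns are added to it. For an operator \(X\) with values in \(E\), put
\[
\mu(X):=\inf\{\|X^*e\|:e\in E,\ \|e\|=1\}.
\]
Then \(|\mu(X)-\mu(Y)|\le\|X-Y\|\) and \(\mu(XY)\le\|Y\|\mu(X)\). Adding columns to an operator row does not decrease \(\mu\).

We use two known results. The first combines Hoffman's splitting of interpolating sequences with P.~Beurling's theorem \cite[Chapters~VII and~X]{Garnett}: a Carleson sequence is a finite union of sequences for which the infimum in \eqref{eq:carleson} is at least \(1/2\), and these have uniformly bounded interpolation constants.

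\begin{lem}\label{lem:beurling}
There is an absolute constant \(C_0\ge1\) with the following property. For every Carleson sequence \(\{z_j\}\) there are a finite partition \(Z_1,\dots,Z_L\) of the index set and functions \(\phi_j\in H^\infty\) such that, for each \(l\),
\[
\phi_j(z_i)=\delta_{ij}\quad(i,j\in Z_l),\qquad \sum_{j\in Z_l}|\phi_j(z)|\le C_0\quad(z\in\D).
\]
\end{lem}

The second is Treil's operator corona theorem \cite{Treil}. It is stated there for left inverses; the form below follows by passing to \(\Psi(\bar z)^*\).

\begin{lem}\label{lem:treil}
Let \(\Psi\in H^\infty(E_1,E)\). Suppose that \(\inf_z\mu(\Psi(z))>0\), and that the trace norms of \(I-\Psi(z)\Psi(z)^*\) are bounded on \(\D\). Then \(\Psi\) has a right inverse in \(H^\infty(E,E_1)\).
\end{lem}

The next lemma isolates the geometry needed for the construction.

\begin{lem}\label{lem:stopping}
Let \(\mathcal H\) be a Hilbert space, and let \(\Xi\in H^2(\mathcal H)\) satisfy
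\begin{equation}\label{eq:garsia}
\sup_{w\in\D}\|\Xi\circ b_{-w}-\Xi(w)\|_{H^2(\mathcal H)}<\infty .
\end{equation}
For every \(\eta>0\) there are a relatively closed set \(\mathcal E\subset\D\), a locally finite smooth partition of unity \(\{\chi_t\}\) on \(\D\), points \(w_t\in\D\), and a constant \(C\) such that:
\begin{enumerate}[\rm(i)]
\item every \(\rho\)-separated sequence in \(\mathcal E\) is a Carleson sequence;
\item \(\sum_t|\nabla\chi_t(z)|\le C(1-|z|)^{-1}\mathbf 1_{\mathcal E}(z)\) for \(z\in\D\);
\item for each \(z\in\D\setminus\mathcal E\) there is \(t\) with \(\chi_t(z)=1\) and \(\|\Xi(z)-\Xi(w_t)\|\le4\eta\).
\end{enumerate}
\end{lem}

\noindent\emph{Proof outline.}
We stop the dyadic martingale of the boundary function each time it has moved by more than \(\eta\). Orthogonality gives a Carleson packing condition for the stopping intervals, and Cauchy's theorem compares \(\Xi\) with the martingale. The set \(\mathcal E\) consists of the Whitney boxes where this comparison fails or where two stopping regions meet. Appendix~\ref{app:stopping} contains the complete proof.

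\begin{thm}\label{thm:completion}
Let \(\Theta\in H^\infty(E',E)\) satisfy \(\|\Theta\|_\infty\le1\) and
\[
\tau:=\sup_{z\in\D}\tr\bigl(I-\Theta(z)\Theta(z)^*\bigr)<\infty .
\]
Then there are \(N<\infty\) and \(V\in H^\infty(\C^N,E)\) such that the row \([\Theta,V]\) has a bounded holomorphic right inverse.
\end{thm}

\begin{proof}
Write \(\Delta(z)=I-\Theta(z)\Theta(z)^*\) and \(\Theta(z)=\sum_n\Theta_nz^n\). For a unit vector \(e\in E\), the holomorphic function \(\Theta(\bar z)^*e\) is bounded by one. Hence
\[
\sum_{n\ge1}\|\Theta_n^*e\|^2\le1-\|\Theta_0^*e\|^2=\langle\Delta(0)e,e\rangle .
\]
Summing over an orthonormal basis shows that \(\Xi:=\Theta-\Theta(0)\) belongs to \(H^2(\mathcal H)\), where \(\mathcal H\) is the space of Hilbert--Schmidt operators from \(E'\) to \(E\), and that \(\|\Xi\|^2\le\tau\). The same estimate for \(\Theta\circ b_{-w}\) gives \eqref{eq:garsia}. Apply Lemma~\ref{lem:stopping} with \(\eta=1/20\).

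Fix a positive integer \(n\ge2\tau\). For \(w\in\D\), the spectral projection of \(\Delta(w)\) for the interval \((\frac12,1]\) has rank at most \(n\). It therefore equals \(G_wG_w^*\) for some contraction \(G_w:\C^n\to E\). Since \(I-\Delta(w)+G_wG_w^*\ge\frac12I\),
\begin{equation}\label{eq:pointwise}
\mu\bigl([\Theta(w),G_w]\bigr)\ge2^{-1/2}>\tfrac12+\tfrac15,\qquad w\in\D .
\end{equation}

\emph{Step 1: columns for the exceptional set.}
Put \(\varepsilon=1/(10C_0+10)\), and let \(\{z_j\}\) be a maximal \(\varepsilon\)-separated subset of \(\mathcal E\). It is a Carleson sequence, so Lemma~\ref{lem:beurling} applies. Define
\[
V^{(l)}:=\sum_{j\in Z_l}\phi_jG_{z_j},\qquad \Psi_1:=[\Theta,V^{(1)},\dots,V^{(L)}].
\]
Each \(V^{(l)}\) is holomorphic, has norm at most \(C_0\), and equals \(G_{z_j}\) at \(z_j\) for \(j\in Z_l\). Given \(z\in\mathcal E\), choose \(j\) with \(\rho(z,z_j)\le\varepsilon\), and let \(j\in Z_l\). By the Schwarz lemma,
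\[
\|\Theta(z)-\Theta(z_j)\|+\|V^{(l)}(z)-G_{z_j}\|\le(2+2C_0)\varepsilon=\tfrac15 .
\]
Together with \eqref{eq:pointwise}, this gives
\begin{equation}\label{eq:onE}
\mu(\Psi_1(z))\ge\tfrac12,\qquad z\in\mathcal E .
\end{equation}

\emph{Step 2: smooth columns for the complement.}
Put \(G:=\sum_t\chi_tG_{w_t}\). This is a smooth function with \(\|G\|\le1\). If \(z\notin\mathcal E\), then for some \(t\) we have \(G(z)=G_{w_t}\) and \(\|\Theta(z)-\Theta(w_t)\|\le\frac15\). By \eqref{eq:pointwise} and \eqref{eq:onE},
\begin{equation}\label{eq:smooth}
\mu\bigl([\Psi_1(z),G(z)]\bigr)\ge\tfrac12,\qquad z\in\D .
\end{equation}

\emph{Step 3: holomorphic correction.}
The derivative \(\bar\partial G\) vanishes off \(\mathcal E\), and on \(\mathcal E\) the operator \(\Psi_1\) is surjective. Define
\[
h:=\Psi_1^*(\Psi_1\Psi_1^*)^{-1}\bar\partial G\quad\text{on }\mathcal E,\qquad h:=0\quad\text{on }\D\setminus\mathcal E .
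\]
Then \(\Psi_1h=\bar\partial G\) on \(\D\), and \(\|h(z)\|\le C/(1-|z|)\) by \eqref{eq:onE} and Lemma~\ref{lem:stopping}(ii).

Partition \(\mathcal E\) into Borel sets \(\mathcal E_j\subset\{w:\rho(w,z_j)\le\varepsilon\}\). The Schwarz lemma gives \(|\phi_j|\ge\frac45\) on \(\mathcal E_j\). With \(dA\) denoting area measure, put
\[
u(z):=\sum_j\frac{\phi_j(z)}{\pi}\int_{\mathcal E_j}\frac{h(w)}{\phi_j(w)(z-w)}\,dA(w).
\]
The set \(\mathcal E_j\) lies in a Euclidean disk of radius comparable to \(1-|z_j|\), and on it \(\|h\|\le C'/(1-|z_j|)\). The integrals are therefore continuous in \(z\) and bounded uniformly in \(z\) and \(j\). The series \(\sum_j|\phi_j|\) is bounded by \(LC_0\), and it converges locally uniformly by the mean value inequality. Consequently, \(u\) is bounded and continuous, and \(\bar\partial u=h\) in the sense of distributions.

The function \(V^{(0)}:=G-\Psi_1u\) is bounded and continuous, and \(\bar\partial V^{(0)}=\bar\partial G-\Psi_1h=0\). It is therefore holomorphic. Moreover,
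\[
[\Psi_1,G]=[\Psi_1,V^{(0)}]\begin{pmatrix}I&u\\0&I\end{pmatrix}.
\]
Put \(V=[V^{(1)},\dots,V^{(L)},V^{(0)}]\) and \(\Psi=[\Theta,V]\). By \eqref{eq:smooth},
\[
\mu(\Psi(z))\ge\frac1{2(1+\|u\|_\infty)},\qquad z\in\D .
\]
Since \(V\) has finitely many columns, \(I-\Psi\Psi^*=\Delta-VV^*\) has bounded trace norm. Lemma~\ref{lem:treil} now gives the required right inverse.
\end{proof}

\section{Reduction to the Local Multiplicity}\label{sec:reduction}

Theorem~\ref{thm:completion} produces far more columns than are needed. In this section we find the exact number for a finite matrix over \(H^\infty\). Let \(\mathcal M\) be the maximal ideal space of \(H^\infty\), and identify functions with their Gelfand transforms. We use the following results.

\begin{lem}\label{lem:cited}
\begin{enumerate}[\rm(i)]
\item The space \(\mathcal M\) has covering dimension two, and \(\check H^2(\mathcal M;\mathbb Z)=0\) \textup{\cite{Suarez94}}.
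\item The pairs in \(H^\infty\times H^\infty\) with no common zero on \(\mathcal M\) are dense \textup{\cite{Suarez96}}.
\item For a commutative unital Banach algebra \(B\), the Gelfand transform induces a bijection between the isomorphism classes of finitely generated projective \(B\)-modules and those of complex vector bundles on the maximal ideal space of \(B\) \textup{\cite{Novodvorskii,Taylor}}.
\item Let \(\Psi\) be an \(N\times k\) matrix over a commutative ring \(B\). If its minors of order \(N-r\) generate \(B\) and its minors of order \(N-r+1\) vanish, then \(B^N/\Psi B^k\) is projective of constant rank \(r\) \textup{\cite[Proposition~20.8]{Eisenbud}}.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:free}
Let \(\mathcal I\) be a proper closed ideal of \(H^\infty\). Every finitely generated projective module of constant rank over \(H^\infty/\mathcal I\) is free.
\end{lem}

\begin{proof}
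The maximal ideal space of the quotient is a closed set \(Z\subset\mathcal M\). By Lemma~\ref{lem:cited}(i), \(\dim Z\le2\) and \(\check H^3(\mathcal M,Z;\mathbb Z)=0\). The exact sequence of the pair shows that \(\check H^2(Z;\mathbb Z)\) is a quotient of \(\check H^2(\mathcal M;\mathbb Z)\), and hence is zero.

On a compact Hausdorff space of dimension at most two, a complex vector bundle of constant positive rank is the sum of a line bundle and a trivial bundle. Line bundles are classified by \(\check H^2\). Thus every bundle of constant rank on \(Z\) is trivial, and Lemma~\ref{lem:cited}(iii) applies.
\end{proof}

For an \(N\times k\) matrix \(\Psi\) over \(H^\infty\), where \(k=0\) is allowed, the \emph{corank} at \(x\in\mathcal M\) is \(N-\rank\Psi(x)\).

\begin{prop}\label{prop:reduction}
Suppose that \(\Psi\) has corank at most \(m\) at every point of \(\mathcal M\), where \(m\ge1\).
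\begin{enumerate}[\rm(i)]\item There is an \(N\times m\) matrix \(V\) over \(H^\infty\) such that \([\Psi,V]\) is right invertible over \(H^\infty\).
\item For every \(n>m\), the \(N\times n\) matrices with this property are dense.
\end{enumerate}
\end{prop}

\begin{proof}
We lower the bound on the corank one unit at a time. Suppose that a matrix \(\Psi\) with \(N\) rows and \(k\) columns has corank at most \(r\ge1\) everywhere, and let \(Z\) be the set where the corank equals \(r\). If \(Z\) is empty, then \([\Psi,v]\) has corank at most \(r-1\) for every column \(v\).

Otherwise, \(Z\) is the common zero set of the minors of order \(N-r+1\). Let \(\mathcal I\) be the ideal of all functions vanishing on \(Z\). It contains these minors, so the maximal ideal space of \(B=H^\infty/\mathcal I\) is exactly \(Z\). The minors of order \(N-r\) have no common zero on \(Z\), and hence generate \(B\). By Lemmas~\ref{lem:cited}(iv) and~\ref{lem:free},
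\[
B^N/\Psi B^k\cong B^r .
\]
We obtain an \(r\times N\) matrix \(\pi\) over \(B\) such that \(\pi\Psi=0\) and the induced map \(q:(H^\infty)^N\to B^r\) is onto. Suppose that the vector \(q(v)\) vanishes at no point of \(Z\). Then \(v(x)\notin\operatorname{ran}\Psi(x)\) for \(x\in Z\), and so \([\Psi,v]\) has corank at most \(r-1\) on all of \(\mathcal M\). Such a column exists: choose \(v\) with \(q(v)=(1,0,\dots,0)\).

After \(m\) steps the corank is zero everywhere. The minors of order \(N\) then generate \(H^\infty\), and Cramer's rule gives a right inverse. This proves (i).

For (ii), observe that \(q\) is a bounded surjection of Banach spaces, so that preimages of dense sets are dense. If \(r\ge2\), the vectors in \(B^r\) that vanish nowhere on \(Z\) are dense by Lemma~\ref{lem:cited}(ii). Hence an arbitrarily small change of any given column lowers the bound from \(r\) to \(r-1\). If \(r=1\), the same argument applies to \(q\oplus q\). An arbitrarily small change of two given columns \(v,v'\) ensures that \(q(v)\) and \(q(v')\) have no common zero on \(Z\), and then \([\Psi,v,v']\) has corank zero. In total we use \((m-1)+2\le n\) columns.
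\end{proof}

\section{Existence and Description of Frame Generators}\label{sec:main}

We now combine the preceding sections. The following theorem is the main result of the paper.

\begin{thm}\label{thm:main}
Let \(T\) be a pure contraction and let \(m\ge1\). The following assertions are equivalent:
\begin{enumerate}[\rm(i)]
\item \(\mathcal G_m(T)\ne\varnothing\);
\item \(\delta_m(T)>0\);
\item \(\tau(T)<\infty\) and \(\ell(T)\le m\).
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{prop:necessity} shows that (i) implies (ii), and Lemma~\ref{lem:split} shows that (ii) and (iii) are equivalent. Assume (iii).

Let \(W:H^2(E)\to H\) be a coisometric synthesis operator with kernel \(\Theta H^2(E')\). By Lemma~\ref{lem:model} and Theorem~\ref{thm:completion}, there is \(V\in H^\infty(\C^N,E)\) such that
\[
H^2(E)=\Theta H^2(E')+VH^2(\C^N).
\]
Thus \(WM_V\) is a surjective synthesis operator. It equals \(W_G\) for some \(G\in\mathcal G_N(T)\).

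Write \(\ker W_G=\Theta_1H^2(\C^k)\), where \(k\le N\). We claim that
\begin{equation}\label{eq:corank}
\Theta_1\text{ has corank at most }m\text{ at every point of }\mathcal M .
\end{equation}
This is clear if \(m\ge N\), so let \(m<N\). The contraction \(T_G\) in \eqref{eq:TF} is similar to \(T\), and hence \(\ell(T_G)\le m\). Its coisometric synthesis operator \(S_G^{-1/2}W_G\) has the same kernel as \(W_G\). Lemma~\ref{lem:model} therefore gives \(c>0\) such that \(s_{m+1}(\Theta_1(z)^*)\ge c\) for all \(z\in\D\). In other words, \(\Theta_1(z)\) has at least \(N-m\) singular values not less than \(c\). The sum of the squared moduli of its minors of order \(N-m\) is then at least \(c^{2(N-m)}\). By Carleson's corona theorem, \(\D\) is dense in \(\mathcal M\), and \eqref{eq:corank} follows.

Proposition~\ref{prop:reduction}(i) now gives an \(N\times m\) matrix \(V_1\) with
\[
H^2(\C^N)=\Theta_1H^2(\C^k)+V_1H^2(\C^m).
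\]
Hence \(W_GM_{V_1}:H^2(\C^m)\to H\) is a surjective synthesis operator, which proves (i).
\end{proof}

The next theorem determines \(\mathfrak s(T)\) for every operator that has a frame of orbits at all.

\begin{thm}\label{thm:arbitrary}
Let \(T\in\mathcal B(H)\), and let \(F=(f_i)\) be any finite or countable family that generates a frame. Then \(\mathfrak s(T)<\infty\) if and only if
\begin{equation}\label{eq:frametrace}
\sup_{z\in\D}\,(1-|z|^2)\sum_i\|(I-\bar zT)^{-1}f_i\|^2<\infty .
\end{equation}
In that case \(\mathfrak s(T)=\ell(T)\).
\end{thm}

\begin{proof}
By \eqref{eq:stein}, the pure contraction \(T_F\) satisfies
\[
\tr\bigl(I-b_z(T_F)b_z(T_F)^*\bigr)=\sum_i\|S_F^{-1/2}\kk_z(T)f_i\|^2 .
\]
Thus \eqref{eq:frametrace} is equivalent to \(\tau(T_F)<\infty\), and it implies \(\ell(T_F)<\infty\) by Lemma~\ref{lem:split}. Apply Theorem~\ref{thm:main} to \(T_F\), and use the invariance of \(\mathfrak s\) and \(\ell\) under similarity.
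\end{proof}

We next describe \(\mathcal G_m(T)\). We use Harper's discrete version of the Weiss conjecture \cite{Harper}: if \(T\) is a contraction and \(\sup_z\|\kk_z(T)f\|<\infty\), then \(f\) is a Bessel vector for \(T\). Condition (iii) below is a discrete form of the Hautus test of Russell and Weiss \cite{RussellWeiss}. Sufficiency in the theorem is a short deduction from the results of Harper and Treil. It becomes a characterization because Proposition~\ref{prop:necessity} makes the trace bound necessary.

\begin{thm}\label{thm:tests}
Let \(T\) be a pure contraction and let \(F\in H^m\). Then \(F\in\mathcal G_m(T)\) if and only if the following conditions hold:
\begin{enumerate}[\rm(i)]
\item \(\tau(T)<\infty\);
\item \(\sup_{z\in\D}\|\kk_z(T)f_i\|<\infty\) for \(1\le i\le m\);
\item there is \(c>0\) such that, for all \(z\in\D\) and \(x\in H\),
\[
\|b_z(T)^*x\|^2+\sum_{i=1}^m|\langle x,\kk_z(T)f_i\rangle|^2\ge c\|x\|^2 .
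\]
\end{enumerate}
\end{thm}

\begin{proof}
If \(F\in\mathcal G_m(T)\), then (i) and (ii) follow from Proposition~\ref{prop:necessity}, and (iii) follows from \eqref{eq:stein}.

Conversely, \(F\) is a Bessel family by (ii). Take \(W\) and \(\Theta\) as in Lemma~\ref{lem:model}, and write \(W_F=WM_V\) by Lemma~\ref{lem:lifting}. Let \(z\in\D\), let \(e\in E\) be a unit vector, and suppose that
\[
\varepsilon:=\|[\Theta(z),V(z)]^*e\|\le\tfrac12 .
\]
Put \(y=\kk_ze\) and \(x=Wy\). Then \(\|W^*x-y\|=\|\Theta(z)^*e\|\le\varepsilon\), so \(\|x\|\ge\frac12\). Since \(M_{b_z}^*y=0\) and \(\|M_V^*y\|\le\varepsilon\),
\[
\|b_z(T)^*x\|=\|M_{b_z}^*W^*x\|\le\varepsilon,\qquad
\|W_F^*x\|=\|M_V^*W^*x\|\le(1+\|V\|_\infty)\varepsilon .
\]
The sum in (iii) equals \(\|\iota_z^*W_F^*x\|^2\). Hence \(c/4\le\bigl(1+(1+\|V\|_\infty)^2\bigr)\varepsilon^2\), and so \(\inf_z\mu([\Theta(z),V(z)])>0\). By (i) and Lemma~\ref{lem:treil}, the row \([\Theta,V]\) is right invertible. Therefore \(W_F\) is onto.
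\end{proof}

Give the space of Bessel \(n\)-tuples for \(T\) the norm \(\|W_F\|\).

\begin{thm}\label{thm:generic}
Let \(T\in\mathcal B(H)\) and \(\mathfrak s(T)<n<\infty\). Then \(\mathcal G_n(T)\) is open and dense in the space of Bessel \(n\)-tuples.
\end{thm}

\begin{proof}
Surjective operators form an open set. For density, put \(m=\mathfrak s(T)\), choose \(G\in\mathcal G_m(T)\), and write \(\ker W_G=\Theta_1H^2(\C^k)\). The matrix \(\Theta_1\) has \(m\) rows, so its corank is at most \(m\). For a Bessel \(n\)-tuple \(F\), Lemma~\ref{lem:lifting} gives \(W_F=W_GM_V\). By Proposition~\ref{prop:reduction}(ii), there are matrices \(V'\) arbitrarily close to \(V\) for which \([\Theta_1,V']\) is right invertible. The operators \(W_GM_{V'}\) are surjective and approximate \(W_F\).
\end{proof}

The extra generator cannot be dispensed with. For the shift on \(H^2\), the Bessel vectors form \(H^\infty\), and \(\mathcal G_1\) is the group of invertible elements, which is not dense.

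\section{Similarity, Conditioning, and Exact Observability}\label{sec:applications}

This section records consequences of Theorem~\ref{thm:main}. For a nonconstant inner function \(\theta\), let \(S_\theta\) denote the Jordan block, that is, the compression of the shift to \(H^2\ominus\theta H^2\).

\begin{cor}\label{cor:similarity}
A pure contraction \(T\) is similar to a contraction \(T_1\) with \(\rank(I-T_1T_1^*)\le m\) if and only if \(\delta_m(T)>0\). In particular, \(T\) is similar to a contraction for which this rank is finite if and only if \(\tau(T)<\infty\). It is similar to the unilateral shift or to a Jordan block if and only if \(\delta_1(T)>0\).
\end{cor}

\begin{proof}
If \(F\in\mathcal G_m(T)\), then \(\rank(I-T_FT_F^*)\le m\) by \eqref{eq:stein} with \(z=0\). Conversely, such a contraction \(T_1\) is pure and has a coisometric synthesis operator on \(H^2(E)\) with \(\dim E\le m\). Hence \(\mathcal G_m(T)\ne\varnothing\). Now apply Theorem~\ref{thm:main} and Lemma~\ref{lem:split}. For \(m=1\), use Beurling's theorem to identify the kernel of the synthesis operator.
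\end{proof}

\begin{remark}
Suppose that \(I-TT^*\) is of trace class and that the spectrum of the pure contraction \(T\) has empty interior. Put \(d_T(z)=\det(b_z(T)b_z(T)^*)^{1/2}\). Off the spectrum,
\[
\prod_{j>1}s_j\bigl(b_z(T)^*\bigr)=d_T(z)\,\|b_z(T)^{-1}\| ,
\]
and the left side is continuous on \(\D\) and at most one. Thus \(T\) is similar to a Jordan block exactly when \(\|b_z(T)^{-1}\|\asymp1/d_T(z)\), that is, when its resolvent is everywhere as large as the determinant permits.
\end{remark}

\begin{example}
Let \(T=\bigoplus_jS_{\theta_j}\). In Lemma~\ref{lem:model} we may take \(\Theta=\operatorname{diag}(\theta_j)\). Hence \(T\) has a frame of \(m\) orbits if and only if
\[
\inf_{z\in\D}\ \sup_{\#J\le m}\ \prod_{j\notin J}|\theta_j(z)|>0 .
\]
For \(m=1\) this is Vasyunin's generalized Carleson condition \cite{Vasyunin}. The choice \(\theta_j=b_{\lambda_j}\) gives diagonal operators. The choice \(\theta_j=b_{\lambda_j}^{n_j}\) gives sums of Jordan blocks of unrestricted sizes, with any number of generators.

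In particular, let \(T\) be diagonal, with eigenvalues forming a separated Blaschke sequence that is not a Carleson sequence. Then \(\ell(T)=1\) and \(I-TT^*\) is of trace class, but \(\mathfrak s(T)=\infty\). The uniformity in the trace bound is therefore essential.
\end{example}

For matrices, existence of a frame is elementary, and the question is how well conditioned it can be. Let \(\kappa_m(T)\) be the infimum of the ratios \(b/a\) of frame bounds over \(\mathcal G_m(T)\), with \(\inf\varnothing=\infty\).

\begin{cor}\label{cor:matrices}
For all \(m\ge1\) and \(\delta>0\) there is \(C(m,\delta)<\infty\) with the following property. For every square matrix \(T\), of any size, with \(\|T\|\le1\) and spectrum in \(\D\),
\[
\delta_m(T)\ge\delta\ \Longrightarrow\ \kappa_m(T)\le C(m,\delta).
\]
Conversely, \(\delta_m(T)\ge\kappa_m(T)^{-m/2}\) for every such matrix.
\end{cor}

\begin{proof}
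We begin with the second assertion. We may assume that \(m\) is less than the size of \(T\), since otherwise \(\delta_m(T)=1\). For an invertible contractive matrix \(B\),
\[
\prod_{j>m}s_j(B^*)=|\det B|\,\|{\textstyle\bigwedge^m}B^{-1}\| .
\]
Let \(F\in\mathcal G_m(T)\) have bounds \(a,b\), and let \(z\) lie off the spectrum. By \eqref{eq:stein}, the product equals one for \(B=b_z(T_F)\). Passing to \(B=b_z(T)\) preserves the determinant and changes the second factor by at most \((b/a)^{m/2}\). Continuity in \(z\) gives \(\delta_m(T)\ge(a/b)^{m/2}\).

Suppose that the first assertion fails. Choose matrices \(T_n\), \(n\ge1\), with \(\delta_m(T_n)\ge\delta\) and \(\kappa_m(T_n)\to\infty\). Replacing \(T_n\) by \(b_w(T_n)\) does not change \(\delta_m\), because automorphisms of the disk form a group. It does not change \(\kappa_m\) either. Indeed, \(\{\kk_wb_w^k\}_{k\ge0}\) is an orthonormal basis of \(H^2\), so the families \(\{T_n^kf_i\}\) and \(\{b_w(T_n)^k\kk_w(T_n)f_i\}\) have the same frame operator.

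By \eqref{eq:stein}, the sets
\[
K_n:=\bigl\{z\in\D:\tr\bigl(I-b_z(T_n)b_z(T_n)^*\bigr)\ge2^{-n-1}\bigr\}
\]
are compact, and the above replacement carries \(K_n\) to \(b_w(K_n)\). Choosing the points \(w\) successively closer to the circle, we may assume that the \(K_n\) are disjoint.

Put \(T=\bigoplus_nT_n\), a pure contraction. At each \(z\), all summands but at most one contribute a total trace of at most \(\frac12\). Hence
\[
\tau(T)\le m+2\log\frac1\delta+\frac12,\qquad s_{m+1}\bigl(b_z(T)^*\bigr)\ge\min\{\delta,2^{-1/2}\}.
\]
Theorem~\ref{thm:main} gives \(F\in\mathcal G_m(T)\), with some bounds \(a,b\). Projecting \(F\) onto the \(n\)th summand shows that \(\kappa_m(T_n)\le b/a\) for all \(n\), a contradiction.
\end{proof}

This argument does not give an explicit value of \(C(m,\delta)\). We finish with the version of the main theorem in continuous time.

\begin{cor}\label{cor:semigroup}
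Let \(A\) generate a strongly stable contraction semigroup on \(H\). There is an operator \(C:\operatorname{dom}A\to\C^m\), bounded in the graph norm, such that
\[
\int_0^\infty\|Ce^{tA}x\|^2\,dt\asymp\|x\|^2,\qquad x\in\operatorname{dom}A,
\]
if and only if
\[
\inf_{\operatorname{Re}p>0}\ \prod_{j>m}s_j\bigl((\bar p+A)(p-A)^{-1}\bigr)>0 .
\]
\end{cor}

\begin{proof}
Define \(T\) by \(T^*=(I+A)(I-A)^{-1}\). Strong stability of the semigroup means that \(T\) is a pure contraction \cite[Section~III.9]{SNF}. The formula
\[
\sqrt2\,C(I-A)^{-1}x=(\langle x,f_i\rangle)_{i=1}^m
\]
is a bijection between the operators \(C\) in question and the tuples \(F\in H^m\). For \(p=(1-z)/(1+z)\), direct computation gives
\[
\frac{\sqrt2}{1+z}\,C(p-A)^{-1}x=\sum_{n\ge0}z^n\bigl(\langle x,T^nf_i\rangle\bigr)_{i=1}^m,
\qquad
b_z(T)^*=\frac{1+\bar z}{1+z}\,(\bar p+A)(p-A)^{-1}.
\]
Since \(C(p-A)^{-1}x\) is the Laplace transform of \(Ce^{tA}x\), the first identity and the Paley--Wiener theorem yield
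\[
\int_0^\infty\|Ce^{tA}x\|^2\,dt=\sum_{n,i}|\langle x,T^nf_i\rangle|^2,\qquad x\in\operatorname{dom}A .
\]
Frame inequalities extend from a dense subspace to \(H\). Hence the required \(C\) exists exactly when \(\mathcal G_m(T)\ne\varnothing\). By the second identity, the infimum in the statement is \(\delta_m(T)\), and Theorem~\ref{thm:main} applies.
\end{proof}

\appendix
\section{The Stopping Time Decomposition}\label{app:stopping}

We prove Lemma~\ref{lem:stopping}. Constants may depend on the supremum in \eqref{eq:garsia} and, after the stopping intervals are introduced, on \(\eta\).

\begin{proof}[Proof of Lemma~\ref{lem:stopping}]
Put \(\xi(x+iy)=\Xi(e^{2\pi i(x+iy)})\) for \(y>0\). For a dyadic interval \(J\subset[0,1)\), let \(\xi_J\) be the mean of the boundary function over \(J\), and put
\[
Q_J:=\{e^{2\pi i(x+iy)}:x\in J,\ |J|/2<y\le|J|\}.
\]
These boxes, together with the central box \(\{|z|<e^{-2\pi}\}\), partition \(\D\). Two boxes \emph{touch} if their closures meet. A family \(\mathcal F\) of dyadic intervals is \emph{packed} if
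\[
\sum_{J\in\mathcal F,\ J\subset J_0}|J|\le C|J_0|
\]
for every dyadic \(J_0\). Define
\[
\beta_J:=|J|\sup\{\|\xi'(x+iy)\|:x\in\overline J,\ |J|/2\le y\le|J|\}.
\]

The square of the norm in \eqref{eq:garsia} is the Poisson integral of \(\|\Xi-\Xi(w)\|^2\) at \(w\). By the Littlewood--Paley identity it also equals
\[
\frac2\pi\int_\D\|\Xi'(z)\|^2\log\frac1{\rho(z,w)}\,dA(z).
\]
Take \(w\in Q_{J_0}\). The first description gives the first estimate below. The second description, with the mean value inequality for \(\|\xi'\|^2\) on slightly enlarged boxes, gives the other:
\begin{equation}\label{eq:bmo}
\int_{J_0}\|\xi-\xi_{J_0}\|^2\,dx\le C|J_0|,\qquad \sum_{J\subset J_0}\beta_J^2|J|\le C|J_0| .
\end{equation}
In particular, the numbers \(\beta_J\) are bounded.

\emph{Comparison with the means.}
Let \(J=[a,a+l)\), and let \(J_k^-\) and \(J_k^+\) be its leftmost and rightmost dyadic subintervals of length \(2^{-k}l\). Let \(\gamma\) be the polygonal path through \(a\), \(a+il\), \(a+l+il\), \(a+l\). For \(z\in Q_J\), Cauchy's theorem gives
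\[
l\,\bigl(\xi_J-\Xi(z)\bigr)=\int_\gamma\bigl(\xi(w)-\Xi(z)\bigr)\,dw .
\]
To justify this, raise the lower side of the square and pass to the limit. The function \(\xi\) converges in \(L^2\) on horizontal lines, and it grows at most logarithmically on the vertical sides.

On the top side of \(\gamma\) we have \(\|\xi-\Xi(z)\|\le2\beta_J\). On the left side,
\[
\int_0^l\|\xi(a+iy)-\xi(a+il)\|\,dy\le\int_0^ly\,\|\xi'(a+iy)\|\,dy\le l\sum_{k\ge0}2^{-k}\beta_{J_k^-},
\]
and the right side is treated in the same way. Hence
\[
\alpha_J:=\sup_{z\in Q_J}\|\Xi(z)-\xi_J\|\le C\sum_{k\ge0}2^{-k}\bigl(\beta_{J_k^-}+\beta_{J_k^+}\bigr).
\]
By the Cauchy--Schwarz inequality and the relation \(|J|=2^k|J_k^\pm|\),
\[
\alpha_J^2|J|\le C\sum_{k\ge0}\sum_\pm2^{-k/2}\beta_{J_k^\pm}^2|J_k^\pm| .
\]
For each \(k\) and each sign, the map \(J\mapsto J_k^\pm\) is injective. Thus \eqref{eq:bmo} gives \(\sum_{J\subset J_0}\alpha_J^2|J|\le C|J_0|\), and the family \(\{J:\alpha_J>\eta\}\) is packed.

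\emph{Stopping intervals.}
Declare \([0,1)\) a stopping interval. The successors of a stopping interval \(R\) are the maximal dyadic intervals \(J\subset R\) with \(\|\xi_J-\xi_R\|>\eta\), and they are again declared stopping intervals. Let \(t(J)\) be the smallest stopping interval containing \(J\). Then \(\|\xi_J-\xi_{t(J)}\|\le\eta\).

Let \(d_K\) be the martingale difference that equals \(\xi_{K'}-\xi_K\) on each half \(K'\) of \(K\) and vanishes off \(K\). On a successor \(J\) of \(R\), the function \(\sum_{t(K)=R}d_K\) equals \(\xi_J-\xi_R\). By orthogonality,
\[
\eta^2\sum_{J\text{ successor of }R}|J|\le\sum_{t(K)=R}\|d_K\|_{L^2}^2 .
\]
Sum over the stopping intervals \(R\subset J_0\). By \eqref{eq:bmo}, the right sides add up to at most \(C|J_0|\). The maximal stopping intervals in \(J_0\) have total length at most \(|J_0|\). Hence the stopping intervals form a packed family.

\emph{Irregular boxes.}
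Assign the label \(t(J)\) to \(Q_J\), and a label of its own to the central box. Call \(Q_J\) \emph{regular} if \(\alpha_J\le\eta\) and every box touching it has the same label. All other boxes, including the central one, are \emph{irregular}.

We claim that the intervals of the irregular boxes form a packed family. It remains to consider the boxes that touch a box with another label. For a dyadic interval \(R\), let \(\partial R\) be the family of its dyadic subintervals that share an endpoint with it. Their total length is at most \(4|R|\). If \(K\subset R\) and \(Q_K\) touches a box that is not of the form \(Q_{K'}\) with \(K'\subset R\), then \(K\in\partial R\).

Now let \(K\subset J_0\), \(K\notin\partial J_0\), and suppose that \(Q_K\) touches a box with another label. That box is \(Q_{K'}\) for some \(K'\subset J_0\). Some stopping interval \(R\) contains exactly one of \(K\) and \(K'\). Then \(R\subset J_0\), and one of \(K,K'\) belongs to \(\partial R\). Each box touches a bounded number of boxes, all of comparable size. The total length of the intervals \(K\) under consideration is therefore at most a constant times the total length of the stopping intervals in \(J_0\). This proves the claim.

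\emph{Conclusion.}
Let \(\mathcal E\) be the union of the closures of the irregular boxes. It is relatively closed, since the boxes form a locally finite family. A separated sequence in \(\mathcal E\) has a bounded number of points in each of these closures. By packing, its canonical measure is a Carleson measure, and (i) follows.

Choose a smooth partition of unity \(\{\psi_Q\}\), indexed by the boxes, such that \(\psi_Q\) is supported in the union of the boxes touching \(Q\) and \(|\nabla\psi_Q(z)|\le C/(1-|z|)\). Let \(\chi_t\) be the sum of the \(\psi_Q\) with label \(t\). On a regular box with label \(t\) we have \(\chi_t=1\), and all the other functions vanish. Thus the \(\chi_t\) are locally constant off \(\mathcal E\), which proves (ii).

Finally, choose \(w_t\) in a regular box with label \(t\) if there is one, and arbitrarily otherwise. On every regular box with label \(t\) we have \(\|\Xi-\xi_t\|\le2\eta\). This proves (iii).
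\end{proof}

\end{document}
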